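# BNSR-Invariants of Houghton Groups of Periodic Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the pure asymptotically rigid mapping class group of an orientable surface with finitely many periodic ends. The ends may differ from one another, and may carry genus, boundary lines and colored marked points. We find the finiteness length of every such group and, in positive genus, all of its homotopical and homological BNSR-invariants. For planar surfaces we treat the characters that vanish on compactly supported classes, and for the braided Houghton groups we treat all characters. This extends the computation of Torgerson and West for surface Houghton groups and confirms their prediction in the braided case. We also answer a question of theirs by showing that the pure surface Houghton groups are dis-co-Hopfian.

## 1. Introduction

The invariants $\Sigma^k(G)$ of Bieri, Neumann, Strebel and Renz [BNS, BR, Ren] are subsets of the character sphere of a group $G$ of type $F_k$. They record the finiteness properties of all subgroups above $[G,G]$. Each commutative ring $R$ gives a homological version $\Sigma^k(G;R)\supseteq\Sigma^k(G)$.

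Brown [Bro] showed that the Houghton group $H_n$ is of type $F_{n-1}$ but not $FP_n$. The same is true of two analogues among mapping class groups. For Degenhardt's braided Houghton group $\operatorname{Br}H_n$ [Deg, Fun] this is due to Genevois, Lonjou and Urech [GLU]. For the pure surface Houghton group $P\mathcal H_n$ it is due to Aramayona, Bux, Kim and Leininger [ABKL], and commensurable variants appear in [ADL]. In each of these groups all the ends are alike.

Zaremsky [Z1, Z2] computed the $\Sigma$-invariants of $H_n$. The result closest to ours is that of Torgerson and West [TW], who obtained the same answer for $P\mathcal H_n$ and predicted it for $\operatorname{Br}H_n$. Since then, Hill, Kwak, Udall and West [HKUW] have studied the invariants of a graph analogue, and Cox, Kropholler and Martino [CKM] have found the finiteness properties of the subgroups of $H_n$ of full Hirsch length.

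We consider an arbitrary *periodic surface* $M$, made of a compact center and $n$ ends, each of which repeats its own compact piece (Section 2.1). Let $P\mathcal H(M)$ be its pure asymptotically rigid mapping class group, and let $K$ be the compactly supported subgroup. The character $\chi_i$ measures how far an element shifts the $i$th end outwards. Fix a group $G$ with $K\le G\le P\mathcal H(M)$. For a character $\chi$ of $G$ vanishing on $K$, possibly $\chi=0$, put
$$m(\chi)=\min\Big\{|S| \;:\; \emptyset\ne S\subseteq\{1,\dots,n\},\ \ \chi=-\sum_{i\in S}a_i\chi_i\text{ on }G\text{ for some }a_i>0\Big\}.$$

**Theorem 4.1.** *Let $M$ be a periodic surface, let $K\le G\le P\mathcal H(M)$, and let $R$ be a non-zero commutative ring. Put $\mu=m(0)$.*

*(a) $G$ is of type $F_{\mu-1}$ and is not of type $FP_\mu$ over $R$.*

*(b) If $k<\mu$ and $\chi\neq0$ vanishes on $K$, then*
$$[\chi]\in\Sigma^k(G)\iff[\chi]\in\Sigma^k(G;R)\iff k<m(\chi).$$

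*(c) Suppose that $M$ has positive genus, or that all suited subsurfaces are discs and there is only one color. Then $[\chi]\in\Sigma^{\mu-1}(G)$ whenever $\chi(K)\ne0$.*

Under the hypothesis of (c), and for $1\le k<\mu$, the complement of $\Sigma^k(G)$ is therefore
$$\operatorname{conv}_{\le k}\{[-\chi_1],\dots,[-\chi_n]\},$$
the union of the convex hulls of at most $k$ of these points. This is the pattern predicted for metabelian groups by the $\Sigma^m$-conjecture (see [Z2]). For general planar surfaces (c) is false, as Remark 5.4 shows, and we do not determine the remaining characters there.

For $G=P\mathcal H_n$ we have $\mu=n$, and we recover the main theorem of [TW]. The braided case is Corollary 5.1. When the ends differ, the finiteness length is governed by the faces of a polyhedral cone (Corollary 5.2), and every positively spanning rational configuration of characters occurs (Corollary 5.3). We allow intermediate groups $G$ because this costs nothing in the proof. For general results on passing to such subgroups, see [KM].

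Torgerson and West close by asking whether $P\mathcal H_n$ is co-Hopfian and, if not, whether it is dis-co-Hopfian in the sense of Cornulier [Cor]. We answer both questions.

**Theorem 5.5.** *For every $n\ge1$ there is an injective endomorphism $\psi$ of $P\mathcal H_n$ with $\bigcap_j\psi^j(P\mathcal H_n)=1$.*

Section 2 sets up the groups and a Stein–Farley cube complex $X$, following [Bro, GLU, ABKL]. Section 3 shows that descending links are highly connected, by link arguments of the kind used in [HV, ABKL]. Section 4 proves the main theorem. In place of the CAT(0) geometry and nerve arguments of [Z2, TW], we compare the preimages of convex sets under a map $X\to\mathbb R^n$. This idea is modeled on Bux's treatment of products of trees [Bux], and the use of gradients and flat cells is borrowed from [BKW]. The cycle in Lemma 4.5 is a version of the sphere built from commuting elements in [Z2, TW]. Section 5 contains the applications and Theorem 5.5.

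## 2. Definitions

We write $\mathbb N=\{0,1,\dots\}$ and $[n]=\{1,\dots,n\}$. Vectors are compared coordinatewise. The standard basis of $\mathbb Z^n$ is $e_1,\dots,e_n$, and we put $e_J=\sum_{i\in J}e_i$ and $\mathbf 1=e_{[n]}$. Every space is $(-2)$-connected, and $(-1)$-connected means non-empty.

### 2.1 Periodic Surfaces and Their Houghton Groups

Surfaces are oriented. They may carry a closed discrete set of interior marked points, each having one of the colors $1,\dots,c$. Homeomorphisms of surfaces preserve the orientation and the set of marked points of each color.

A **piece** is a compact connected surface $B$ with disjoint non-empty compact $1$-submanifolds $\partial^-B,\partial^+B\subseteq\partial B$ and an orientation-reversing homeomorphism $\lambda\colon\partial^-B\to\partial^+B$. The rest of $\partial B$, if any, must consist of arcs from $\partial^-B$ to $\partial^+B$, called **sides**. The **content** of $B$ is
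$$w(B)=\big(\operatorname{eu}(\partial^-B)-\operatorname{eu}(B),\ p_1,\dots,p_c\big)\in\mathbb N^{1+c}.$$
Here $\operatorname{eu}$ is the Euler characteristic, ignoring marked points, and $p_j$ counts the marked points of color $j$. We require $w(B)\ne0$, which excludes only an unmarked product $\partial^-B\times[0,1]$.

Take a compact connected surface $\mathcal O$, the **center**, and pieces $B_1,\dots,B_n$ with $n\geq 1$. Write $w_i=w(B_i)$. Glue copies $B_i^1,B_i^2,\dots$ of $B_i$ into a chain using $\lambda$, and attach the manifolds $\partial^-B_i^1$ to disjoint parts of $\partial\mathcal O$, compatibly with orientations. The result is a **periodic surface** $M$. For $v\in\mathbb N^n$, the **suited subsurface** $Z_v$ is the union of $\mathcal O$ and all $B_i^j$ with $j\le v_i$.

**Definition 2.1.** We consider homeomorphisms and isotopies of $M$ that fix the compact components of $\partial M$ pointwise. A homeomorphism is **rigid from $Z_u$ to $Z_v$** if it maps $B_i^{u_i+j}$ to $B_i^{v_i+j}$ by the canonical identification for all $i$ and all $j\ge1$. The group $P\mathcal H(M)$ consists of the homeomorphisms with this property for some $u,v$, modulo compactly supported isotopy. The **flux** homomorphism
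$$\pi=(\chi_1,\dots,\chi_n)\colon P\mathcal H(M)\to\mathbb Z^n$$
sends such an element to $v-u$. Its kernel is $K$.

The classes supported in $Z_v$ form a subgroup $K_v$, and $K=\bigcup_vK_v$. The group $K_v$ is the mapping class group $\operatorname{Map}(Z_v)$ relative to the boundary. Indeed, the maps $\operatorname{Map}(Z_v)\to\operatorname{Map}(Z_{v+e_i})$ are injective, since they come from cutting along arcs (see Section 3). In particular, $K_v$ is of type $F_\infty$ [H2].

If $\mathcal O$ is an $n$-holed sphere and each piece is a two-holed torus, we get $P\mathcal H_n$. If $\mathcal O$ is a $2n$-gon and each piece is a square with one marked point, all of one color, we get $\operatorname{Br}H_n$ [Fun]. In both cases, allowing all isotopies gives the same group, because flux is an isotopy invariant and $\operatorname{Map}(Z_v)$ embeds in $\operatorname{Map}(M)$.

Call $M$ **normalized** if each $B_i$ satisfies the following conditions.

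- (N1) Every side joins a point $p$ to $\lambda(p)$.
- (N2) $B_i$ has positive genus, or has two marked points of the same color.

**Lemma 2.2.** *For a suitable $r$, regarding each block of $r$ consecutive pieces as one piece makes $M$ normalized, and replaces $P\mathcal H(M)$ by $\pi^{-1}(r\mathbb Z^n)$. If $M$ is normalized, a homeomorphism rigid from $Z_u$ to $Z_v$ exists if and only if $\sum_i(v_i-u_i)w_i=0$. For every $M$, the image of $\pi$ has finite index in $\{q\in\mathbb Z^n:\sum_i q_iw_i=0\}$.*

*Proof.* The sides and $\lambda$ define a permutation of the endpoints of $\partial^-B_i$. Condition (N1) holds when the order of this permutation divides $r$. If $B_i$ has a marked point, (N2) holds for $r\ge2$. Otherwise the Euler characteristic of a block tends to $-\infty$ with $r$, while its number of boundary circles stays bounded. So (N2) holds for large $r$.

The equation $\sum_i(v_i-u_i)w_i=0$ says that $Z_u$ and $Z_v$ have the same Euler characteristic and the same number of marked points of each color. It is therefore always necessary. Under (N1), the canonical identification of the frontiers of $Z_u$ and $Z_v$ extends to their boundaries, and the equation is sufficient by the classification of surfaces. The last assertion follows. ∎

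From now on, fix $K\le G\le P\mathcal H(M)$. Put $Q=\pi(G)$, and let $V\subseteq\mathbb R^n$ be its real span. Passing to a finite index subgroup changes neither finiteness properties, nor $m(\chi)$, nor membership of $[\chi]$ in the $\Sigma$-invariants. For the last point, apply Proposition 2.5(a) below to a free action. **We therefore assume that $M$ is normalized until the end of Section 4.**

Let $G(u,v)$ be the set of elements of $G$ with a representative rigid from $Z_u$ to $Z_v$. Then $G(v,v)=K_v$ and $G(u,v)\subseteq G(u+e_i,v+e_i)$. By Lemma 2.2,
$$G(u,v)\ne\emptyset\iff v-u\in Q.\tag{1}$$

### 2.2 The Cube Complex

A **graded set** of rank $n$ is a non-empty set $P$ with an action $x\mapsto x+a$ of the monoid $\mathbb N^n$ and a map $d\colon P\to\mathbb Z^n$ satisfying $d(x+a)=d(x)+a$. We also require that any $x,y\in P$ have a common upper bound $x+a=y+b$. Put
$$X(P)=\big(P\times[0,\infty)^n\big)\big/\big((x+a,r)\sim(x,a+r)\big).$$
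This is an $n$-dimensional cube complex. For $x\in P$ and $I\subseteq[n]$, the cube $(x,I)$ is the image of $\{x\}\times[0,1]^I$. Its faces are the cubes $(x+e_J,I')$ with $J\sqcup I'\subseteq I$. The map $d(x,r)=d(x)+r$ embeds each cube, and each orthant $\{x\}\times[0,\infty)^n$, in $\mathbb R^n$.

Write $X=X(P)$. For $C\subseteq\mathbb R^n$, let $X[C]$ be the union of the interiors of those closed cubes $\sigma$ for which $d(\sigma)$ meets $C$. Its complement is a subcomplex. Hence $X[C]$ is open, and it deformation retracts onto the full subcomplex $Y[C]$ of the barycentric subdivision spanned by the barycenters of these cubes.

**Lemma 2.3.** *If $C\ne\emptyset$ and $C+[0,\infty)^n=C$, then $X[C]$ is contractible. In particular, $X$ is contractible.*

*Proof.* A point $p$ lies in $X[C]$ exactly when $\lceil d(p)\rceil\in C$. So the semiflow $(x,r)\mapsto(x,r+t\mathbf 1)$, $t\geq0$, preserves $X[C]$. A compact subset lies in finitely many cubes. Their bottom vertices have a common upper bound $z$, which we may choose with $d(z)\in C$. The semiflow carries the compact set into the orthant at $z$, and this is a contractible subset of $X[C]$. ∎

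The graded set we need is $P=(\mathbb N^n\times G)/\!\sim$, where $(u,g)\sim(v,g')$ if $g'^{-1}g\in G(u,v)$. Its structure is given by
$$[v,g]+a=[v+a,g],\qquad d[v,g]=v+\pi(g),\qquad g'[v,g]=[v,g'g].$$
Common upper bounds exist, since every element has an upper bound of the form $[v,1]$. From now on $X$ denotes this **Stein–Farley complex**. We have $d(gp)=d(p)+\pi(g)$ for $p\in X$, and the stabilizer of a cube fixes it pointwise.

**Lemma 2.4.** *If $x\in P$ and $v\in\mathbb N^n$ satisfy $d(x)-v\in Q$, then $x=[v,g]$ for some $g\in G$. The stabilizer of each cube $(x,I)$ is then $gK_vg^{-1}$.*

*Proof.* Write $x=[u,g']$. By (1) there is $g_0\in G(u,v)$, and then $x=[v,g'g_0^{-1}]$. The stabilizer of $[v,1]$ is $G(v,v)=K_v$. ∎

### 2.3 Characters and $\Sigma$-Invariants

A **character** is a homomorphism $\chi\colon G\to\mathbb R$, and $[\chi]$ is its class under positive scaling. The characters vanishing on $K$ are the linear combinations of the $\chi_i$. Lemma 2.2 gives the relation $\sum_i\|w_i\|_1\chi_i=0$, whose coefficients are positive. Subtracting a large multiple of it shows that $m(\chi)\le n$ is always defined.

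For $\chi\neq 0$, we have $[\chi]\in\Sigma^k(G;R)$ when $R$ is of type $FP_k$ as a left module over the monoid ring $R[\{g:\chi(g)\ge0\}]$. For a maximal ideal $\mathfrak m\subset R$,
$$\Sigma^k(G)\subseteq\Sigma^k(G;R)\subseteq\Sigma^k(G;R/\mathfrak m).$$
Type $FP_k$ also passes from $R$ to $R/\mathfrak m$. It therefore suffices to prove our negative statements over fields. We use the following standard criteria.

**Proposition 2.5.** *Let $G$ act cocompactly on a $(k-1)$-connected simplicial complex $Y$. Suppose that simplex stabilizers are of type $F_\infty$ and fix their simplices pointwise. Then $G$ is of type $F_k$. Let $\chi\ne0$ be a character.*

*(a) Suppose $f\colon Y\to\mathbb R$ is continuous and $f(gy)=\chi(g)+f(y)$. Then $[\chi]\in\Sigma^k(G)$ if and only if for each $t$ there is $s\le t$ such that $Y^{f\ge t}\hookrightarrow Y^{f\ge s}$ is trivial on $\pi_j$ for all $j<k$. For a field $R$, the same condition on $\widetilde H_j(-;R)$ characterizes $\Sigma^k(G;R)$.*

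*(b) If $\chi$ is non-zero on the center of every simplex stabilizer, then $[\chi]\in\Sigma^k(G)$.*

The first assertion is in [Bro]. For free actions, (a) is in [Ren, BR, BG]. The form above, used also in [Bux, TW], follows by replacing $Y$ with a free $G$-complex that has cocompact skeleta and maps to $Y$ by a homotopy equivalence over every subcomplex [Geo, §6.1]. Part (b) combines the center criterion and Meinert's stabilizer criterion [MMV, §2].

**Proposition 2.6** (Brown's criterion [Bro]). *Let $G$ act on a contractible complex that has stabilizers of type $F_\infty$ and is an increasing union of cocompact subcomplexes. Suppose $G$ is of type $FP_k$ over $R$. Then each cocompact subcomplex $Y$ lies in a cocompact subcomplex $Y'$ such that $\widetilde H_{k-1}(Y;R)\to\widetilde H_{k-1}(Y';R)$ is zero.*

## 3. The descending links are highly connected

For $x\in P$ and $S\subseteq[n]$, let $\operatorname{lk}^\downarrow_S(x)$ be the part of the link of $x$ given by the cubes $(y,J)$ with $y+e_J=x$ and $\emptyset\ne J\subseteq S$. We will identify it with a complex of arcs.

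Let $Z$ be a compact connected surface. A **label** is either a pair of distinct boundary points, or a boundary point together with a color. An arc with this label joins the two points, or joins the boundary point to a marked point of that color. Arcs are embedded, and their interiors avoid the boundary and the marked points. Different labels will always use different boundary points.

A **system** is a finite collection of labeled arcs that are disjoint except at endpoints on $\partial Z$ and have connected complement. Systems are taken up to isotopy relative to $\partial Z$. Let $Z_\sigma$ denote $Z$ cut along a system $\sigma$. We use three standard consequences of the bigon criterion and the Alexander method (see [FM]).

- A system is determined by the isotopy classes of its arcs.
- Extensions of $\sigma$ by arcs with other labels correspond bijectively to systems in $Z_\sigma$ with those labels.
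- $\operatorname{Map}(Z_\sigma)$ maps isomorphically onto the subgroup of $\operatorname{Map}(Z)$ fixing each arc of $\sigma$.

Given a finite set $A$ of labels, call $Z$ **$N$-large** if it has at least $N$ marked points of each color occurring in $A$, and has genus at least $N$ in case $A$ contains a pair of boundary points. If $Z$ is $N$-large and $\sigma$ has $j$ arcs, then $Z_\sigma$ is $(N-j)$-large.

For a single label $\alpha$, let $W_\alpha(Z)$ be the simplicial complex of systems all of whose arcs have label $\alpha$.

**Proposition 3.1.** *If $Z$ is $N$-large for $\{\alpha\}$, then $W_\alpha(Z)$ is $(N-2)$-connected.*

This follows from two known theorems. For a pair of boundary points, Harer [H1] showed that the complex is $(2g+r'-3)$-connected, where $g$ is the genus and $r'\in\{1,2\}$ is the number of boundary circles containing the two points. See [Wah, Theorem 4.8] for a proof. For a boundary point and a color with $p$ marked points, the complex is $(p-2)$-connected by [HW, Proposition 7.2]. In both cases the other marked points are replaced by holes.

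Now partition $A$ into non-empty blocks $A_1,\dots,A_m$. Let $L(Z;A_1,\dots,A_m)$ be the following simplicial complex. A vertex is a system consisting of exactly one arc for each label in one block. Vertices from distinct blocks span a simplex when together they form a system.

**Proposition 3.2.** *If $Z$ is $|A|^2$-large, then $L=L(Z;A_1,\dots,A_m)$ is $(m-2)$-connected.*

*Proof.* We induct on $a=|A|$. The case $a=0$ is vacuous.

*Case 1: all blocks are singletons.* Here $m=a$. Fix $\alpha\in A$, and write $L'(\cdot)$ for the complex defined by the other $a-1$ labels. Let $\widehat L\supseteq L$ be the complex of systems having any number of $\alpha$-arcs and at most one arc with each other label. We build $\widehat L$ in two ways.

First, start from $W_\alpha(Z)$. For each $p$-simplex $\sigma$ of $L'(Z)$, in order of dimension, attach the contractible complex $\sigma*W_\alpha(Z_\sigma)$ along $\partial\sigma*W_\alpha(Z_\sigma)$. The latter is the $p$-fold suspension of an $(a^2-p-3)$-connected complex, so it is $(a^2-3)$-connected. Since $W_\alpha(Z)$ is $(a^2-2)$-connected, so is $\widehat L$.

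Second, start from $L$. For each $p$-simplex $\tau$ of $W_\alpha(Z)$ with $p\ge1$, in order of dimension, attach $\tau*L'(Z_\tau)$ along $\partial\tau*L'(Z_\tau)$. We claim that the latter is $(a-2)$-connected. This is automatic if $p\ge a$. If $p<a$, then $Z_\tau$ is $(a-1)^2$-large, so $L'(Z_\tau)$ is $(a-3)$-connected by induction, and it is suspended at least once. Hence the pair $(\widehat L,L)$ is $(a-1)$-connected, and $L$ is $(a-2)$-connected.

*Case 2: some block has at least two labels.* Say $A_m=A'\sqcup A''$ with both parts non-empty, and abbreviate $T=(A_1,\dots,A_{m-1})$. Let $x$ be a system with exactly one arc for each label of $A'$. Let $L_x\subseteq L$ consist of $L(Z_x;T)$ and all simplices containing the arcs of $x$. Then $L_x\cong L(Z_x;T,A'')$, which is $(m-2)$-connected by induction.

The complex $L$ is the union of $L(Z;T)$ and the $L_x$. Each $L_x$ meets the union of the other members of this family exactly in $L(Z_x;T)$. Form $L^+$ by coning off each $L_x$. Then $(L^+,L)$ is $(m-1)$-connected. Retracting the cone on each $L_x$ to the cone on $L(Z_x;T)$ gives
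$$L^+\simeq L(Z;T,A').$$
The right side is $(m-2)$-connected by induction, and hence so is $L$. ∎

**Theorem 3.3.** *There is $N\ge1$ such that $\operatorname{lk}_S^\downarrow[v,g]$ is $(|S|-2)$-connected for all $v\ge N\mathbf 1$, all $g\in G$ and all $S\subseteq[n]$.*

*Proof.* We may take $g=1$. The piece $B_i$ is connected and both $\partial^\pm B_i$ are non-empty. So it is obtained from a collar of $\partial^-B_i$, containing all its marked points, by attaching $1$-handles. Take the cocores of these handles, together with one arc from each marked point to $\partial B_i\setminus\partial^-B_i$, all pairwise disjoint. These $\|w_i\|_1\geq1$ arcs cut $B_i$ into an unmarked collar of $\partial^-B_i$. Their copies in $B_i^{v_i}$ form a system $\sigma_i$ in $Z_v$. Let $A_i$ be its set of labels.

For $J\subseteq[n]$, cutting $Z_v$ along $\bigcup_{i\in J}\sigma_i$ leaves $Z_{v-e_J}$ with collars attached. So this system has stabilizer $K_{v-e_J}$ in $K_v$.

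Moreover, $K_v$ acts transitively on the systems having one arc for each label of $\bigcup_{i\in J}A_i$. Indeed, any two of them have connected cut surfaces with equal Euler characteristics and equal numbers of marked points of each color. The labels identify the oriented boundaries of the cut surfaces, and this identification extends to a homeomorphism by the classification of surfaces.

By Lemma 2.4, the elements $y$ with $y+e_J=[v,1]$ are the $[v-e_J,\kappa]$ with $\kappa\in K_v$. So they too correspond to $K_v/K_{v-e_J}$. These correspondences respect faces, and thus
$$\operatorname{lk}_S^\downarrow[v,1]\cong L\big(Z_v;(A_i)_{i\in S}\big).$$

As $\min_iv_i\to\infty$, the number of marked points in $Z_v$ of each color occurring in a piece tends to infinity. If any $1$-handle occurs, then $\operatorname{eu}(Z_v)\to-\infty$ while the number of boundary circles is constant, so the genus also tends to infinity. Proposition 3.2 now applies. ∎

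## 4. $\Sigma$-invariants of $P\mathcal H(M)$

This section proves the main theorem.

**Theorem 4.1.** *Let $M$ be a periodic surface, let $K\le G\le P\mathcal H(M)$, and let $R$ be a non-zero commutative ring. Put $\mu=m(0)$.*

*(a) $G$ is of type $F_{\mu-1}$ and is not of type $FP_\mu$ over $R$.*

*(b) If $k<\mu$ and $\chi\ne0$ vanishes on $K$, then $[\chi]\in\Sigma^k(G)\iff[\chi]\in\Sigma^k(G;R)\iff k<m(\chi)$.*

*(c) If $M$ has positive genus, or if all $Z_v$ are discs and there is only one color, then $[\chi]\in\Sigma^{\mu-1}(G)$ whenever $\chi(K)\ne0$.*

Fix $N$ as in Theorem 3.3. Choose $\rho$ so that each point of $V$ is within $\ell^\infty$-distance $\rho$ of $Q$. With $N'=N+\rho+1$, define open convex sets
$$\Omega=V+(N',\infty)^n,\qquad \Theta=V+(N',N'+1)^n\subseteq\Omega.$$
If $d(x,I)$ meets $\Omega$, then $d(x)\in v+Q$ for some integer vector $v\ge N\mathbf 1$. By Lemma 2.4, Theorem 3.3 applies to $x$, and the stabilizer of the cube is conjugate to $K_v$. The same lemma shows that $G$ acts cocompactly on $Y[\Theta]$. By Lemma 2.3, $X[\Omega]$ is contractible.

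### 4.1 Convex Sets

Call a cone $\Gamma\subseteq\mathbb R^n$ **$k$-ample** if it is generated by finitely many integer vectors and, for each $S\subseteq[n]$ with $1\le|S|\le k$, it contains a vector whose coordinates in $S$ are all positive. Both halves of the theorem rest on the following comparison.

**Proposition 4.2.** *Let $\Gamma$ be $k$-ample. Let $C\subseteq C'\subseteq\Omega$ be non-empty open convex sets with $C+\Gamma=C$ and $C'+\Gamma=C'$. Then the pair $(X[C'],X[C])$ is $k$-connected.*

*Proof.* **Step 1: reduction to polyhedra.** A compact subset of $X$ meets finitely many open cubes, and a lattice cube that meets an open set contains a rational point of it. So any map of a compact pair to $(X[C'],X[C])$ factors through a pair $(X[U],X[D])$, where
$$D=\operatorname{conv}\Phi+\Gamma\subseteq C,\qquad U=\operatorname{conv}\Phi'+\Gamma+(-\varepsilon,\varepsilon)^n\subseteq C'.$$
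Here $\emptyset\ne\Phi\subseteq\Phi'$ are finite sets of rational points and $\varepsilon>0$ is rational. It suffices to show that $(X[U],X[D])$ is $k$-connected.

Write $D=\bigcap_j\{\alpha_j\le0\}$ and $U=\bigcap_l\{\beta_l>0\}$, using finitely many affine functions with integer coefficients. Since $D+(-\varepsilon,\varepsilon)^n\subseteq U$, we may rescale so that $\beta_l\ge1$ on $D$. With $t_+=\max(t,0)$, define
$$h=\sum_j(\alpha_j)_+^2+\sum_l\Big(\frac1{\beta_l}-1\Big)_+^2\colon U\to[0,\infty).$$
This function is convex and $C^1$. Its zero set is $D$, and its sublevel sets are closed in $\mathbb R^n$. For a cube $\sigma$ with $d(\sigma)\cap U\ne\emptyset$, let $h(\sigma)$ be the minimum of $h$ on that intersection.

For each $s$, only finitely many numbers at most $s$ occur as $h(\sigma)$. To see this, suppose $h(\sigma)\le s$, and consider the integer values of the $\alpha_j$ and $\beta_l$ at the bottom vertex of $d(\sigma)$. The former are bounded above and the latter are bounded below. If $\alpha_j$ is sufficiently negative, or $\beta_l$ is sufficiently large, then its summand is defined and zero on the whole cube. So up to translation there are only finitely many possibilities for the restriction of $h$ to $d(\sigma)\cap U$.

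**Step 2: flat cubes.** Suppose $h(\sigma)>0$, and let $\nu_\sigma$ be the derivative of $h$ at a minimizing point $p\in d(\sigma)$. It does not depend on $p$. Indeed, if $p'$ is another minimizer, then $h$ is constant on the segment $[p,p']$. The tangent affine function at $p$ therefore supports $h$ at $p'$ as well, and the two derivatives agree.

Let $\sigma^\flat$ be the face of $\sigma$ on which $\nu_\sigma\circ d$ is smallest. It contains all minimizers, so it has the same value of $h$ and the same derivative as $\sigma$. Call $\sigma$ **flat** if $\sigma=\sigma^\flat$. Every $\sigma^\flat$ is flat. Define the **height** of $\sigma$ to be
$$\big(h(\sigma),-\dim\sigma^\flat\big),$$
ordered lexicographically. Then $\sigma$ and $\sigma^\flat$ have the same height. Cubes with $h(\sigma)=0$ are declared lowest.

Let $\tau=(x,I)$ be flat, with minimizer $p$ and derivative $\nu=(\nu_1,\dots,\nu_n)$. Then $\nu_i=0$ for $i\in I$. Put $T=[n]\setminus I$. The cubes containing $\tau$ are the $(y,J\sqcup I\sqcup J')$ with $y+e_J=x$. Thus a simplex in the link of $\tau$ consists of a possibly empty simplex of $\operatorname{lk}_T^\downarrow(x)$, with directions $J$, together with **upward** vertices $i^+$ for $i\in J'\subseteq T\setminus J$. Call the vertices of $\operatorname{lk}_T^\downarrow(x)$ **downward**.

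A vertex of direction $i$ is **decreasing** if it is downward and $\nu_i>0$, or upward and $\nu_i<0$. It is **level** if $\nu_i=0$. For a cube $\sigma\supseteq\tau$ there are two cases.

- If the simplex of $\sigma$ has a decreasing vertex, then $h(\sigma)<h(\tau)$.
- Otherwise $p$ minimizes $\nu$ on $d(\sigma)$, and so minimizes $h$ there by convexity. Then $h(\sigma)=h(\tau)$, and $\sigma^\flat$ is spanned by $\tau$ and the level vertices of $\sigma$.

Consequently, $\sigma$ is lower than $\tau$ if it has a decreasing or level vertex, and $\sigma^\flat=\tau$ otherwise.

**Step 3: the filtration.** Build $X[U]$ from $X[D]$ by adding open cubes in order of height. By Step 1 the stages form a sequence. By Step 2, height does not increase on passing to a larger cube, so every stage is open.

Each stage is obtained from the previous one by adding the open stars of the flat cubes $\tau$ of one height. These stars are contractible, and they meet one another only inside the previous stage. The star of $\tau$ meets the previous stage in a set homotopy equivalent to $\Lambda$, the full subcomplex of the link of $\tau$ on the decreasing and level vertices. It therefore suffices to show that $\Lambda$ is $(k-1)$-connected.

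**Step 4: the links.** If some $\nu_i<0$, then $\Lambda$ contains $i^+$ and contains no downward vertex of direction $i$. So $\Lambda$ is a cone with apex $i^+$.

Suppose instead that $\nu\ge0$, and let $S\subseteq T$ be its support. For $q\in D$, convexity gives $\nu(q-p)\le-h(p)<0$. Hence $\nu\ne0$, and $\nu\le0$ on $\Gamma$. Since $\Gamma$ is $k$-ample, this forces $|S|\ge k+1$.

For $H\subseteq T'\subseteq T$, let $\Lambda(T',H)$ be the full subcomplex on the downward vertices with directions in $T'$ and the upward vertices with directions in $H$. We show by induction on $|H|$ that it is $(|T'|-2)$-connected. For $H=\emptyset$ this is Theorem 3.3. For $i\in H$, it is obtained from $\Lambda(T',H\setminus i)$ by coning off the $(|T'|-3)$-connected subcomplex $\Lambda(T'\setminus i,H\setminus i)$, which gives the inductive step.

Finally, $\Lambda=\Lambda(T,T\setminus S)$ and $|T|-2\ge|S|-2\ge k-1$. ∎

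**Lemma 4.3.** *If $k<\mu$, then $V$ contains a $k$-ample cone $\Gamma$. Suppose also that $\nu$ is a linear form on $\mathbb R^n$ such that $\chi=-\nu\circ\pi$ satisfies $k<m(\chi)$. Then $\Gamma$ can be chosen with $\nu\le0$ on $\Gamma$.*

*Proof.* Gordan's theorem says that finitely many linear forms on $V$ are simultaneously positive somewhere, unless a non-trivial non-negative combination of them vanishes. Let $1\le|S|\le k$. Since $k<\mu$, no such combination of the coordinate functions indexed by $S$ vanishes on $V$. If $\chi\ne0$ and $k<m(\chi)$, this remains true after adjoining the form $-\nu$.

So the chosen forms are positive on a non-empty open cone in $V$, and this cone contains some $q_S\in Q$. Let $\Gamma$ be generated by the $q_S$. If $\chi=0$, then $\nu$ vanishes on $V$, and the extra condition is automatic. ∎

For a linear form $\nu$, write $\Theta_t=\Theta\cap\{\nu<t\}$ and $\Omega_t=\Omega\cap\{\nu<t\}$. If $\chi=-\nu\circ\pi\ne0$, then $f=-\nu\circ d$ is a height function on $Y[\Theta]$ as in Proposition 2.5(a). It varies by a bounded amount on cubes, so its superlevel sets are interleaved with the complexes $Y[\Theta_t]\simeq X[\Theta_t]$. We may therefore use the spaces $X[\Theta_t]$ in that criterion.

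### 4.2 Inclusion

**Proposition 4.4.** *Let $k<\mu$. Then $Y[\Theta]$ is $(k-1)$-connected and $G$ is of type $F_k$. If $\chi\neq0$ vanishes on $K$ and $k<m(\chi)$, then $[\chi]\in\Sigma^k(G)$. Moreover, Theorem 4.1(c) holds.*

*Proof.* By Lemma 4.3 and Proposition 4.2, the pair $(X[\Omega],X[\Theta])$ is $k$-connected. Since $X[\Omega]$ is contractible, $Y[\Theta]$ is $(k-1)$-connected. So $G$ is of type $F_k$.

Write $\chi=-\nu\circ\pi$, and take the cone $\Gamma$ of Lemma 4.3. Each $\Theta_t$ is non-empty and satisfies $\Theta_t+\Gamma=\Theta_t$. By the same argument, every $X[\Theta_t]$ is $(k-1)$-connected. Hence $[\chi]\in\Sigma^k(G)$.

For (c), let $\chi(K)\ne0$. Increase $N$ so that $\chi(K_{N\mathbf 1})\ne0$, and so that $Z_{N\mathbf 1}$ has positive genus if $M$ does. The simplex stabilizers of $Y[\Theta]$ are conjugates of groups $K_v$ with $v\ge N\mathbf 1$. By Proposition 2.5(b), it is enough to show that $\chi$ is non-zero on the center of each such $K_v$.

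In positive genus, consider the quotient of $K_v$ by its boundary twists. It contains, with finite index, the pure mapping class group of a closed surface of positive genus with marked points. That group has finite abelianization [Kor, §5]. So $\chi$ is non-zero on some boundary twist, which is central. In the disc case, $K_v$ is a braid group, and every non-zero character of it is non-zero on the full twist. ∎

### 4.3 Exclusion

In this subsection $R$ is a field, and homology has coefficients in $R$.

**Lemma 4.5.** *Let $\nu(r)=\sum_{i\in S}a_ir_i$ with all $a_i>0$, and let $m=|S|\ge1$. Then $\widetilde H_{m-1}(X[\Omega_t])\ne0$ for arbitrarily large $t$.*

*Proof.* Take $v\in\mathbb N^n\cap\Omega$ and put $t=\nu(v+e_S)$. This number can be made arbitrarily large. Let $y=[v,1]$, let $x=y+e_S$, and let $\Box=(y,S)$.

By (N2), for each $i\in S$ there is an element $\kappa_i$ supported in $B_i^{v_i+1}$ that moves a marked point, or moves a class in $H_1(M;\mathbb Z)$ carried by that piece. One can take a half twist, or a Dehn twist about a non-separating curve. The $\kappa_i$ commute. Put $\kappa_J=\prod_{i\in J}\kappa_i$. Then
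$$\kappa_J\notin K_{v+b}\quad\text{if }\emptyset\ne J\subseteq S\text{ and }b\in\mathbb N^n\text{ vanishes on }S,\tag{2}$$
because elements of $K_{v+b}$ are the identity on these pieces.

Consider the cellular chain
$$\zeta=\prod_{i\in S}(1-\kappa_i)\,\Box=\sum_{J\subseteq S}(-1)^{|J|}\kappa_J\Box .$$
All its cubes have top vertex $x$. Since $\kappa_i$ fixes the upper face $(y+e_i,S\setminus i)$, the upper faces cancel in $\partial\zeta$. On the lower faces we have $\nu\circ d<t$. So $\partial\zeta$ is a reduced $(m-1)$-cycle in $X[\Omega_t]$.

To see that it does not bound, we collapse the other directions. Identify $z,z'\in P$ if $z+b=z'+b'$ for some $b,b'\in\mathbb N^n$ vanishing on $S$. The quotient $\overline P$ is a graded set of rank $m$, with coordinates indexed by $S$. By Lemma 2.3, $\overline X=X(\overline P)$ is a contractible $m$-dimensional complex. There is a projection
$$\operatorname{pr}\colon X\to\overline X,\qquad(z,r)\mapsto(\bar z,r|_S).$$
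An open cube containing a preimage of $\bar x$ has no direction in $S$, so $\nu\circ d$ equals $t$ on its closure. Hence $\operatorname{pr}$ maps $X[\Omega_t]$ into $\overline X\setminus\{\bar x\}$.

By (2), the cube $\operatorname{pr}(\Box)$ differs from every $\operatorname{pr}(\kappa_J\Box)$ with $J\ne\emptyset$. So $\operatorname{pr}(\zeta)$ is a non-zero chain of top-dimensional cubes at $\bar x$. It therefore represents a non-zero element of
$$H_m(\overline X,\overline X\setminus\{\bar x\})\cong\widetilde H_{m-1}(\overline X\setminus\{\bar x\}).$$
This element is the image of $[\partial\zeta]$, so $[\partial\zeta]\ne0$. ∎

**Proposition 4.6.** *The group $G$ is not of type $FP_\mu$ over $R$. If $\chi\ne0$ vanishes on $K$ and $m(\chi)<\mu$, then $[\chi]\notin\Sigma^{m(\chi)}(G;R)$.*

*Proof.* We treat both statements together, taking $\chi=0$ for the first. Put $m=m(\chi)\le\mu$, and write $\chi=-\nu\circ\pi$ with $\nu$ as in Lemma 4.5 and $|S|=m$. Fix $t_0$ larger than all values of $\nu$ on $(N',N'+1)^n$. Then $\Theta_{t_0}\ne\emptyset$, and $\Theta_{t_0}=\Theta$ if $\chi=0$.

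Apply Lemma 4.3 and Proposition 4.2 with $k=m-1$. For every $t\ge t_0$ they show that
$$\widetilde H_{m-1}(X[\Theta_{t_0}])\to\widetilde H_{m-1}(X[\Omega_t])\tag{3}$$
is onto. By Lemma 4.5, this map is non-zero for arbitrarily large $t$, and hence for all $t\ge t_0$.

If $\chi=0$, then $\nu\circ d$ is $G$-invariant, so every cocompact subcomplex of $Y[\Omega]$ lies in some $Y[\Omega_t]$. By Proposition 2.6, $G$ is not of type $FP_\mu$ over $R$.

If $\chi\ne0$, then (3) factors through $\widetilde H_{m-1}(X[\Theta_t])$. Since $m<\mu$, the complex $Y[\Theta]$ is $(m-1)$-connected. Proposition 2.5(a) now gives $[\chi]\notin\Sigma^m(G;R)$. ∎

The invariants decrease as $k$ increases. So Propositions 4.4 and 4.6, with the inclusions in Section 2.3, prove Theorem 4.1.

## 5. Finiteness lengths and co-Hopfianness

We now take $G=P\mathcal H(M)$. By Lemma 2.2, a relation $\sum_i a_i\chi_i=0$ holds exactly when there is a linear form $\ell$ on $\mathbb R^{1+c}$ with $a_i=\ell(w_i)$ for all $i$. When all pieces are alike, the relations are the multiples of $\sum_i\chi_i=0$, and so $\mu=n$. In particular, Theorem 4.1 gives the result predicted in [TW].

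**Corollary 5.1.** *For $1\le k\le n-1$ and every non-zero commutative ring $R$,*
$$\Sigma^k(\operatorname{Br}H_n)^c=\Sigma^k(\operatorname{Br}H_n;R)^c=\operatorname{conv}_{\le k}\{[-\chi_1],\dots,[-\chi_n]\}.$$

In general, a form $\ell$ giving a non-trivial non-negative relation cuts out a proper face of the cone spanned by the $w_i$, and every proper face arises in this way. This determines the finiteness length $fl$, the largest $k$ for which the group is of type $F_k$.

**Corollary 5.2.** *Let $b$ be the largest number of indices $i$ whose contents $w_i$ lie in a common proper face of the cone spanned by $w_1,\dots,w_n$. Then $fl(P\mathcal H(M))=n-1-b$.*

For example, suppose that $p\ge1$ ends are chains of handles, and that the other $q\ge1$ ends are cylinders with marked points of one color. Then the finiteness length is $\min(p,q)-1$.

**Corollary 5.3.** *Suppose that the non-zero vectors $\xi_1,\dots,\xi_n\in\mathbb Z^s$ positively span $\mathbb R^s$. Then there are a periodic surface $M$ of positive genus and a linear isomorphism $\operatorname{Hom}(P\mathcal H(M),\mathbb R)\cong\mathbb R^s$ taking each $-\chi_i$ to $\xi_i$.*

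*Proof.* The space of relations among the $\xi_i$ is rational and contains a positive vector. So it has a basis $a^1,\dots,a^c$ of positive integer vectors. Let $\mathcal O$ have genus $3$ and $n$ boundary circles. Let $B_i$ be an annulus with $a_i^j$ marked points of color $j$. The $\chi_i$ then satisfy exactly the same relations as the $\xi_i$. They span all characters, because each $K_v$ has finite abelianization [Kor, §5]. ∎

**Remark 5.4.** The hypothesis in Theorem 4.1(c) cannot be dropped. Take the surface defining $\operatorname{Br}H_n$ with $n\ge2$, and add three marked points of three new colors to its center. Forgetting the original color gives a homomorphism to the pure braid group on three strands, and its restriction to $K$ is onto. That group surjects onto a free group of rank two. The non-zero characters pulled back from this free group are non-zero on $K$ and lie outside $\Sigma^1$.

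We turn to the question at the end of [TW]. The idea is to skip a handle in each end, much as the familiar self-embedding of $H_n$ skips a point. We construct the endomorphism as a limit of conjugations.

**Theorem 5.5.** *For every $n\ge1$ there is an injective endomorphism $\psi$ of $G=P\mathcal H_n$ with $\bigcap_j\psi^j(G)=1$. That is, $P\mathcal H_n$ is dis-co-Hopfian, and in particular it is not co-Hopfian.*

*Proof.* Let $E=B\cup B'$ be two consecutive pieces, with $B'$ the outer one, and let $\gamma=B\cap B'$. Fix $p\in\partial^+B'$. Choose simple loops $x,y,x',y'$ based at $p$ and otherwise disjoint. We take $x',y'\subset B'$ to be a standard pair for the handle of $B'$, and $x,y$ to be a standard pair for the handle of $B$, joined to $p$ through $B'$. The four loops cut $E$ into an annulus.

By the classification of surfaces, some $s\in\operatorname{Map}(E)$ satisfies $s(x)=x'$ and $s(y)=y'$. We have $s(\gamma)\ne\gamma$. Otherwise $x$ would be homologous to a cycle in $B'$, which is impossible: $y$ has algebraic intersection $\pm1$ with $x$ and zero with every such cycle.

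Let $s_i^j$ be the copy of $s$ supported in $B_i^j\cup B_i^{j+1}$. Define
$$b_v=\prod_is_i^1s_i^2\cdots s_i^{v_i}\in K_{v+\mathbf 1}\quad(v\in\mathbb N^n),\qquad \eta_v=\prod_is_i^{v_i}\quad(v\ge\mathbf 1).$$
Inside $K_{v+\mathbf 1}$, the group $K_v$ fixes the outermost copies of $x',y'$ in each end. The group $\eta_v^{-1}K_v\eta_v$ fixes those of $x,y$. Cutting along all these loops leaves $Z_{v-\mathbf 1}$ with collars attached, so
$$K_v\cap\eta_v^{-1}K_v\eta_v\subseteq K_{v-\mathbf 1}.\tag{4}$$

For $g\in G(u,v)$, put
$$\phi(g)=b_v\,g\,b_u^{-1}.$$
Rigidity gives $gs_i^{u_i+1}g^{-1}=s_i^{v_i+1}$, so this value is unchanged when $e_i$ is added to both $u$ and $v$. Hence $\phi$ is a well-defined endomorphism. It preserves flux and restricts to a conjugation on each $K_v$, so it is injective. It is the identity on $K_0$.

Write $\pi(g)=q^+-q^-$, where $q^\pm\in\mathbb N^n$ have disjoint supports. Define the **depth** $r(g)$ to be the least $r\ge0$ with $g\in G(q^-+r\mathbf 1,\,q^++r\mathbf 1)$. We claim that
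$$r(\phi(g))>r(g)\quad\text{for all }g\notin K_0.\tag{5}$$
Suppose not. Then $g$ and $\phi(g)$ both lie in $G(u,v)$, where $u=q^-+r(g)\mathbf 1$ and $v=q^++r(g)\mathbf 1$.

If $r(g)\ge1$, choose $g_0\in G(v-\mathbf 1,u-\mathbf 1)$. Then $g_0\eta_v=\eta_ug_0$ and $g_0g\in K_u$. Moreover,
$$\eta_u(g_0g)\eta_u^{-1}=g_0\,b_{v-\mathbf 1}^{-1}\,\phi(g)\,b_{u-\mathbf 1}\in K_u .$$
By (4), $g_0g\in K_{u-\mathbf 1}$. Thus $g\in G(u-\mathbf 1,v-\mathbf 1)$, contrary to the minimality of $r(g)$.

If $r(g)=0$, then $\pi(g)\ne0$ because $g\notin K_0$. Its coordinates sum to zero, so $u_i=0<v_i$ for some $i$. Write $\gamma^j=\partial^-B_i^{j+1}$. Both $g$ and $\phi(g)$ send $\gamma^0$ to $\gamma^{v_i}$, and $b_u$ fixes $\gamma^0$. Hence $b_v=b_{v-e_i}s_i^{v_i}$ fixes $\gamma^{v_i}$. Since $b_{v-e_i}$ fixes this curve, so does $s_i^{v_i}$. This contradicts $s(\gamma)\ne\gamma$, and proves (5).

It remains to move $K_0$. Take a non-separating curve $\delta\subset B_1^1$, and choose $f\in K_{\mathbf 1}$ so that $\delta$ and $f(\delta)$ fill $Z_{\mathbf 1}$. A high power of a pseudo-Anosov class will do. An element $g\in K_0\cap fK_0f^{-1}$ fixes both curves, so some positive power of $g$ is a product of boundary twists of $Z_{\mathbf 1}$. This product is trivial, because $g$ fixes the essential arc $x'$ at each boundary circle. Since $K_{\mathbf 1}$ is torsion-free [FM], we conclude that $K_0\cap fK_0f^{-1}=1$.

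Set $\psi(g)=f\phi^2(g)f^{-1}$. If $1\ne g\in K_0$, then $\psi(g)\in K\setminus K_0$, so $\psi(g)$ has positive depth. If $g\notin K_0$, then (5), applied twice, gives $r(\phi^2(g))\ge r(g)+2$. Conjugation by $f$ preserves every $G(u,v)$ with $u,v\ge\mathbf 1$, and so preserves depths that are at least $2$.

Thus the injective endomorphism $\psi$ strictly increases the depth of every non-trivial element. Non-trivial elements of $\psi^j(G)$ therefore have depth at least $j$, and $\bigcap_j\psi^j(G)=1$. ∎

The characters not covered by Theorem 4.1 suggest a final problem.

**Question 5.6.** Let $M$ be planar, and let $\chi$ be non-zero on $K$. Can membership of $[\chi]$ in $\Sigma^k(P\mathcal H(M))$ be expressed through the invariants of the finite-type mapping class group obtained by forgetting all colors that occur in the pieces?
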